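\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}

\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\err}{err}
\newcommand{\init}{\mathrm{in}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfF}{\mathsf{F}}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\na{\nabla}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Singular limit of the fully parabolic PKS system]{Componentwise volume-preserving mean-curvature flow as the singular limit of the fully parabolic Patlak-Keller-Segel system}
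\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the sharp interface limit of the fully parabolic Patlak-Keller-Segel system with diffusion $\Delta\rho^m$, $m>2$, at the time scale of the chemoattractant. When the organisms relax very quickly, known results on the elliptic-parabolic model point to the volume-preserving mean-curvature flow. We prove that this is the limit for a single aggregate, in every dimension, but not for several. In dimensions two and three, however small the positive relaxation time of the organisms is, each connected component preserves its own volume, so there is no Ostwald ripening. In the critical regime we obtain the Hele-Shaw flow with surface tension and kinetic undercooling, in every dimension. We make no assumption on the convergence of the energy at positive times. The results hold for well-prepared data as long as the limiting flow is smooth, with a rate that is optimal in the width of the interface.
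\end{abstract}

\maketitle

\section{Introduction}

The \emph{parabolic-parabolic Patlak-Keller-Segel system} \cite{KS,Pa} with porous medium diffusion,
\[
\begin{cases}
\alpha\,\pa_t\rho-\Delta\rho^m+\div(\rho\na\phi)=0,\\
\beta\,\pa_t\phi-\Delta\phi=\rho-\sigma\phi,
\end{cases}
\]
describes organisms of density $\rho$ that resist compression and climb the gradient of a chemical $\phi$ which they secrete. Here $\sigma>0$ is a degradation rate and $\alpha,\beta>0$ are relaxation times. For $m>2$, a large population forms aggregates of nearly constant density surrounded by vacuum, and the question is how these aggregates move.

Following Mellet and Rozowski \cite{MR}, we measure lengths in units of $\eps^{-1}$ and times in units of $\beta\eps^{-2}$. With $\delta:=\alpha/(\beta\eps)$, the system becomes
\begin{equation}\tag{$P_\eps$}\label{eq:P}
\begin{cases}
\eps\delta\,\pa_t\rho-\Delta\rho^m+\div(\rho\na\phi)=0&\text{in }(0,T)\times\Omega,\\
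\pa_t\phi-\Delta\phi=\eps^{-2}(\rho-\sigma\phi)&\text{in }(0,T)\times\Omega,\\
(\na\rho^m-\rho\na\phi)\cdot n=\na\phi\cdot n=0&\text{on }(0,T)\times\pa\Omega.
\end{cases}
\end{equation}
Let $E(t)$ be the region occupied by the organisms as $\eps\to0^+$. We write $\nu$, $V$ and $\kappa$ for the outer normal, the normal velocity and the mean curvature of $\pa E(t)$, with $\kappa>0$ for balls. Two behaviors are predicted in \cite{MR} at this time scale:
\begin{enumerate}
\item If $\delta\to0$, then $E(t)$ follows a \textbf{volume-preserving mean-curvature flow}. The law derived in \cite{MR} is
\begin{equation}\label{eq:global}
V=-\kappa+\Lambda(t)\quad\text{on }\pa E(t),\qquad |E(t)|=|E(0)|.
\end{equation}
\item If $\delta\to\delta_0>0$, then $E(t)$ follows a \textbf{Hele-Shaw flow with surface tension and kinetic undercooling}.
\end{enumerate}
The results on (1) in \cite{MR,JM} concern the \emph{elliptic-parabolic} model. In that model $\delta=0$, the first equation has many solutions, and the one of least energy is selected. To our knowledge no case of (1) with $\delta>0$ has been proved. Point (2) was obtained by Rozowski \cite{Ro} under the assumption that no energy is lost in the limit.

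In this paper we treat both regimes for the system \eqref{eq:P} itself, without that assumption, up to the first singularity of the limiting flow. We confirm (2), and we confirm \eqref{eq:global} when $E(0)$ is connected. When $E(0)$ has several components $E_i(0)$ and $d\le3$, we prove that the limit is instead the \emph{componentwise} flow
\begin{equation}\label{eq:comp}
V=-\kappa+\Lambda_i(t)\quad\text{on }\pa E_i(t),\qquad |E_i(t)|=|E_i(0)|\quad\text{for every }i.
\end{equation}
The two laws describe different phenomena. Under \eqref{eq:global} a small ball is absorbed by a larger one, however far apart they are. Under \eqref{eq:comp} both balls are at rest.

The flow \eqref{eq:comp} was proposed in \cite[Section 1.2]{Ro} as the formal limit of the free boundary problem (2) when $\delta_0\to0$, which corresponds to sending $\eps$ to zero first. Our estimates impose no relation between $\eps$ and $\delta$. They cover $\delta=e^{-1/\eps}$, and they survive if $\delta$ is sent to zero first. In the physical dimensions, therefore, the exchange of mass allowed by \eqref{eq:global} does not occur for any positive relaxation time.

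The heuristic reason is that the organisms move down the gradient of $\frac m{m-1}\rho^{m-1}-\phi$. This potential is close to a negative constant in the aggregates and close to zero in the vacuum, so the vacuum is a barrier. The difficulty is that the mobility $(\eps\delta)^{-1}$ is arbitrarily large. A single thread of width $\eps$ joining two aggregates would conduct an uncontrolled flux, and its energy is only of order $\eps^{d-2}$. Such a thread is invisible to $\Gamma$-convergence when $d=3$. To exclude it, we must follow the energy with a precision better than $\eps$, uniformly in $\delta$.

\subsection{Outline of the paper}
Section \ref{sec:results} contains the statements. In Section \ref{sec:bounds} we bound the solutions independently of $\eps$ and $\delta$. In Section \ref{sec:rel} we build a relative energy that is accurate to order $\eps^2$. Its time derivative contains three kinds of terms that are not visibly quadratic. They involve the pressure (Section \ref{sec:pressure}), the defect of equipartition (Section \ref{sec:equi}) and the flux between components (Section \ref{sec:mass}). The main theorem is proved in Section \ref{sec:conv}.

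\section{Main results}\label{sec:results}

Throughout, $\Omega\subset\bR^d$ is a smooth bounded connected open set, $d\ge2$, $m>2$ and $\sigma>0$. Integrals without a specified domain are taken over $\Omega$. We set
\[
f(z):=\frac{z^m}{m-1}\quad(z\ge0),\qquad g(z):=(f')^{-1}(z_+),\qquad f^*(z):=g(z)^m .
\]
Thus $f^*$ is the Legendre transform of $f$ and $(f^*)'=g$. As in \cite{MR}, let
\[
\theta:=(2\sigma)^{-\frac1{m-2}},\qquad a:=\frac{m-2}{m-1}\theta^{m-1},\qquad\bar\phi:=\frac\theta\sigma,
\]
so that $f'(\theta)=\bar\phi-a$ and $\sigma f''(\theta)=m/2>1$. The energy of \eqref{eq:P} is
\[
\sJ_\eps(\rho,\phi):=\int\frac\eps2|\na\phi|^2+\frac1\eps G(\rho,\phi),\qquad G(\rho,\phi):=f(\rho)+a\rho-\rho\phi+\frac\sigma2\phi^2 .
\]
The function $G$ is nonnegative on $[0,\infty)^2$. It vanishes only at $(0,0)$ and $(\theta,\bar\phi)$, and its Hessian at the second point is positive definite. Hence
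\[
U(z):=\min_{\rho\ge0}G(\rho,z)=\frac\sigma2z^2-f^*(z-a)
\]
is a double-well potential with nondegenerate wells $0$ and $\bar\phi$. It is $C^1$, and it is smooth except at $z=a$. The surface tension is $c_0:=\int_0^{\bar\phi}\sqrt{2U}\,dz$.

\subsection{Uniform bounds for \texorpdfstring{\eqref{eq:P}}{the system}}
We consider initial data such that, for a fixed constant $C_\init$,
\begin{equation}\label{eq:data}
0\le\rho_\init\le C_\init,\qquad0\le\phi_\init\le C_\init,\qquad\eps|\na\phi_\init|\le C_\init .
\end{equation}
A \emph{weak solution} of \eqref{eq:P} is a pair of bounded nonnegative functions with these initial values such that
\begin{gather*}
\rho\in C([0,T];L^1(\Omega)),\qquad f'(\rho)\in L^2(0,T;H^1(\Omega)),\\
\phi\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega)),
\end{gather*}
the equation and boundary condition for $\phi$ hold a.e., and
\[
\langle\pa_t\rho,\zeta\rangle=\int\rho v\cdot\na\zeta\quad\forall\zeta\in H^1(\Omega),\qquad v:=-\frac1{\eps\delta}\na\big(f'(\rho)-\phi\big).
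\]
For the global existence of bounded solutions we refer to \cite{ISY}. The regularity of $f'(\rho)$ comes from the usual entropy estimate on $\na\rho^{m/2}$. Our results apply to every weak solution.

\begin{proposition}[Uniform bounds]\label{prop:bounds}
There is a constant $C_\infty\ge\bar\phi$, depending only on $\Omega,m,\sigma,C_\init$, such that whenever $\eps\le1$ and $\eps\delta\le1$, every weak solution satisfies $\rho+\phi+\eps|\na\phi|\le C_\infty$.
\end{proposition}

\subsection{Singular limit and derivation of the componentwise flow}
Both limits are contained in the following problem with parameter $\delta_0\ge0$:
\begin{equation}\tag{$P_0$}\label{eq:P0}
\begin{cases}
\Delta q=0&\text{in }E(t),\\
V=-\na q\cdot\nu&\text{on }\pa E(t),\\
V=-\kappa+\Lambda_i(t)+\dfrac{\theta\delta_0}{c_0}\,q&\text{on }\pa E_i(t),
\end{cases}
\end{equation}
where the $E_i(t)$ are the connected components of $E(t)$. If $\delta_0>0$, we absorb the $\Lambda_i$ into $q$ and take $\Lambda_i=0$. Then \eqref{eq:P0} is the Hele-Shaw flow with surface tension and kinetic undercooling. If $\delta_0=0$, the first two lines can be solved exactly when $\int_{\pa E_i}V=0$ for all $i$, so \eqref{eq:P0} is the flow \eqref{eq:comp}.

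A \emph{classical solution} on $[0,T]$ is a smoothly evolving family of nonempty smooth open sets $E(t)\Subset\Omega$, with $q$ and $\Lambda_i$ smooth in all variables up to the boundary, that satisfies \eqref{eq:P0}. The sets may have any topology. We fix such a solution and assume one of the following:
\begin{enumerate}[label=\bfseries(\Alph*)]
\item\label{A} $\delta_0>0$, or $E(0)$ is connected (and $d$ is arbitrary);
\item\label{B} $\delta_0=0$, $E(0)$ is not connected, and $d\in\{2,3\}$.
\end{enumerate}
From now on, $c$ and $C$ denote positive constants that depend only on $\Omega,m,\sigma,C_\init,\delta_0$ and the classical solution. They never depend on $\eps$ or $\delta$. We set
\[
\ell:=\eps+|\delta-\delta_0|
\]
and, denoting the perimeter by $P$,
\begin{multline*}
\err(t):=\|\rho(t)-\theta\chi_{E(t)}\|_{L^1(\Omega)}+\|\phi(t)-\bar\phi\chi_{E(t)}\|_{L^1(\Omega)}\\
+\big|\sJ_\eps(\rho(t),\phi(t))-c_0P(E(t))\big| .
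\end{multline*}
In \eqref{eq:E} we define a relative energy $\sE(t)\ge\ell^2$ with the following properties.

\begin{proposition}[The relative energy]\label{prop:E}
Let $\ell$ be small enough.
\begin{enumerate}[label=(\roman*)]
\item We have $\sE\le C(\err+\ell)$. If $\sE\le1$, then $\err\le C\sqrt{\sE}$.
\item The data \eqref{eq:profile}, obtained by placing the one-dimensional transition profile along $\pa E(0)$, satisfy $\sE(0)\le C\ell^2$.
\end{enumerate}
\end{proposition}

\begin{theorem}[Unconditional convergence of \eqref{eq:P} to \eqref{eq:P0}]\label{thm:main}
Assume \ref{A} or \ref{B}, and let $(\rho,\phi)$ be weak solutions of \eqref{eq:P} with $\eps,\delta>0$.
\begin{enumerate}[label=(\roman*)]
\item (stability) There is a constant $c_*>0$, independent of $\eps$ and $\delta$, such that if $\ell\le c_*$ and
\[
\sE(0)\le c_*\ \text{ in case \ref{A}},\qquad\sE(0)\le c_*\ell^{d-2}\ \text{ in case \ref{B}},
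\]
then $\sup_{[0,T]}\sE\le C\sE(0)$.
\item (convergence) Let $\eps\to0$ and $\delta\to\delta_0$ in any way, and suppose that $\err(0)\to0$. In case \ref{B} with $d=3$, suppose also that $\sE(0)=o(\ell)$. Then $\sup_{[0,T]}\err\to0$.
\item (rate) If $\sE(0)=O(\ell^2)$, as for the data \eqref{eq:profile}, then as $\ell\to0$,
\[
\sup_{t\in[0,T]}\err(t)=O\big(\eps+|\delta-\delta_0|\big).
\]
\end{enumerate}
\end{theorem}

The convergence of the energy, which is a hypothesis in \cite{MR,Ro}, is thus part of the conclusion. The power of $\eps$ in (iii) cannot be improved, because $\eps|\na\phi|\le C_\infty$ forces $\|\phi-\bar\phi\chi_E\|_{L^1}\ge c\eps$.

\begin{corollary}[Absence of Ostwald ripening]\label{cor:balls}
Let $E\Subset\Omega$ be the union of two balls with different radii and disjoint closures. If $d\in\{2,3\}$, the solutions with data \eqref{eq:profile} satisfy, for every $T>0$ and all small $\eps,\delta>0$,
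\[
\sup_{t\in[0,T]}\|\rho(t)-\theta\chi_E\|_{L^1(\Omega)}\le C(\eps+\delta).
\]
If $d\ge4$, the left-hand side tends to zero for some choice of $\delta=\delta(\eps)\to0$. The constant family $E(t)=E$ does not solve \eqref{eq:global}.
\end{corollary}

Theorem \ref{thm:main} says nothing after the first singularity, or about interfaces that meet $\pa\Omega$. The weak solutions of \cite{MR,Ro} allow both. For several components in dimension $d\ge4$, the case of an arbitrary sequence $\delta\to0$ remains open. In those dimensions the energy $\ell^{d-2}$ of a thread no longer exceeds the precision $\ell^2$ of our estimate.

\subsection{Relationship to prior work}
The flow \eqref{eq:global} has classical solutions for a short time. They are global for uniformly convex data \cite{Ga,Hu} and near spheres \cite{ES}. Applied to each component, these results give solutions of \eqref{eq:comp} for as long as the components stay apart and inside $\Omega$.

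For the parabolic-elliptic system ($\beta=0$), Hele-Shaw flows with surface tension were derived under an energy convergence assumption in \cite{KMW,Me}, and for several species in \cite{JM2}. For the elliptic-parabolic model, Jang and Mellet \cite{JM} removed that assumption from \cite{MR} in dimensions two and three, using a varifold formulation of \eqref{eq:global}. Convergence to smooth flows was proved by asymptotic expansions for the Cahn-Hilliard equation \cite{ABC} and for the mass-conserving Allen-Cahn equation \cite{CHL}. In those two models, distinct components do exchange mass.

We use the relative energy method of Fischer, Laux and Simon \cite{FLS}, including their extension of the normal and their weighted bulk error. It was adapted to volume constraints by Laux \cite{La} and by Kroemer and Laux \cite{KL}. The velocity field in \cite{KL} is chosen so that it does not stretch the normal direction. We do not have this freedom, because our field transports $\rho$ and must be divergence free in the aggregates. This leaves a term that is linear in the defect of equipartition. A term of the same type occurs for two-phase fluids in \cite{AFM}; we estimate it by a different argument. The other new ingredients are the tilting of the potential by the limiting pressure, the pressure estimates for the degenerate mobility, and the control of the flux between components.

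\section{Uniform bounds (Proof of Proposition \ref{prop:bounds})}\label{sec:bounds}

We begin with a version of the chain rule of Alt and Luckhaus \cite{AL}.

\begin{lemma}[chain rule]\label{lem:chain}
Let $H\in C^1([0,\infty)\times\bR)$ be convex or concave in its first variable. Let $u\in H^1(0,T;L^2(\Omega))$ be bounded, with $H_\rho(\rho,u)\in L^2(0,T;H^1(\Omega))$. Then for Lipschitz $\zeta=\zeta(x)\ge0$, the function $t\mapsto\int\zeta H(\rho,u)$ is absolutely continuous and
\[
\frac d{dt}\int\zeta H=\int\rho v\cdot\na(\zeta H_\rho)+\int\zeta H_u\,\pa_tu .
\]
\end{lemma}

\begin{proof}
Suppose that $H$ is convex, and let the superscript $\tau$ denote a shift in time. Then
\[
H(\rho^\tau,u^\tau)-H(\rho,u)\ge H_\rho(\rho,u)(\rho^\tau-\rho)+H(\rho^\tau,u^\tau)-H(\rho^\tau,u).
\]
We multiply by $\zeta/\tau$ and integrate. The limits $\tau\to0^+$ and $\tau\to0^-$ give opposite inequalities in the sense of distributions on $(0,T)$. The result follows because $\int\zeta H$ is continuous on $[0,T]$.
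\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounds}]
The Neumann heat semigroup satisfies
\[
\|\na e^{t\Delta}u\|_\infty\le C\min\{\|u\|_{W^{1,\infty}},(1+t^{-1/2})\|u\|_\infty\}.
\]
Duhamel's formula then gives $\eps|\na\phi|\le C(C_\init+\|\rho\|_\infty)$. It remains to bound $\rho$ and $\phi$. We do so with an invariant region, in the spirit of \cite{CCS}.

The function $k(z):=f'(z)-\eps\delta\log z$ is convex. Since $m>2$, we can choose, independently of $\eps$ and $\delta$, first $\rho_1\ge\max\{1,C_\init\}$ with $k'\ge1/\sigma$ on $[\rho_1,\infty)$, and then $\phi_1\ge\max\{C_\init,\rho_1/\sigma\}$ with $k(\sigma\phi_1)-\phi_1\ge k(\rho_1)$. Define $R\colon[0,\infty)\to[\rho_1,\infty)$ by
\[
k(R(z))=k(\sigma\phi_1)+z-\phi_1 .
\]
Then $R$ is concave, $0<R'\le\sigma$ and $R(\phi_1)=\sigma\phi_1$. Therefore
\begin{equation}\label{eq:R}
\sigma z-R(z)\le\sigma(z-\phi_1)_+\quad(z\ge0),\qquad R(z)\le\sigma z\quad(z\ge\phi_1).
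\end{equation}
The function $\bar\rho:=R(\phi)$ satisfies $\na\bar\rho^m-\bar\rho\na\phi=\eps\delta\na\bar\rho$. It thus has no flux through $\pa\Omega$, and
\[
\pa_t\bar\rho-\frac1{\eps\delta}\div(\na\bar\rho^m-\bar\rho\na\phi)=(\pa_t-\Delta)\bar\rho\ge\eps^{-2}R'(\phi)(\rho-\sigma\phi).
\]

Let $y:=\rho-\bar\rho$ and $\tau>0$. We test the difference of the two relations with $\min\{1,y_+/\tau\}$, which Lemma \ref{lem:chain} allows because $\bar\rho\ge1$. On $\{0<y<\tau\}$, and for fixed $\eps,\delta$,
\[
\na\rho^m-\na\bar\rho^m-y\na\phi=m\rho^{m-1}\na y+O(\tau).
\]
By Young's inequality the flux term is then at most $O(\tau)$. Letting $\tau\to0$ and using \eqref{eq:R}, we get
\[
\frac d{dt}\int y_+\le\eps^{-2}\int_{\{y>0\}}R'(\phi)(\sigma\phi-\rho)\le\frac{\sigma^2}{\eps^2}\int(\phi-\phi_1)_+ .
\]
Similarly, $\frac d{dt}\int(\phi-\phi_1)_+\le\eps^{-2}\int_{\{\phi>\phi_1\}}(\rho-\sigma\phi)\le\eps^{-2}\int y_+$. Both integrals vanish at $t=0$. Gronwall's lemma gives $\phi\le\phi_1$ and $\rho\le R(\phi)\le\sigma\phi_1$.
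\end{proof}

\section{The relative energy (Proof of Proposition \ref{prop:E})}\label{sec:rel}

From here on $\ell$ is small. In particular $\delta\le\delta_0+1$, and Proposition \ref{prop:bounds} applies.

\subsection{Extension of the limiting flow}
Let $s(t,\cdot)$ be the signed distance to $\pa E(t)$, positive inside. Fix $r>0$ such that $\{|s|\le10r\}$ is a regular tubular neighborhood contained in $\Omega$ for all $t$. Let $\vartheta$ be a smooth nondecreasing function of $s$, equal to $s/r$ for $|s|\le r/2$ and to $\pm1$ for $\pm s\ge r$. We write $z_-:=\max\{-z,0\}$ and set
\[
\xi:=(1-\vartheta^2)\na s,\qquad\cV:=\{x\in\Omega:s<-r\},\qquad\cV':=\{-7r\le s\le-3r\}.
\]

We extend $q$ smoothly, with compact support in $\Omega$. In case \ref{A} there is a single multiplier $\Lambda=\Lambda(t)$. In case \ref{B} we put $\Lambda:=\sum_i\Lambda_i(t)\zeta_i(t,x)$. Here $\zeta_i\in[0,1]$ is a smooth function of $\dist(x,E_i(t))$, equal to $1$ up to distance $r$ and to $0$ beyond distance $2r$. The \emph{limiting pressure} is
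\[
p:=\delta q+\frac{c_0}\theta\Lambda .
\]
Its derivatives are bounded, and it does not depend on $x$ near $\pa\Omega$.

\begin{lemma}[velocity field]\label{lem:B}
There is a vector field $B\in C([0,T];C^2(\overline\Omega))$, vanishing on $\pa\Omega$, such that $B=-\na q$ in $E$ and $\supp\div B\subset\cV'$. Let a dot denote $\pa_t+B\cdot\na$. Then, for a function $k$ that is bounded in $C^1(\{|s|\le r\})$ uniformly in $t$,
\begin{gather}
|\dot\vartheta|\le C|\vartheta|,\qquad|\xi\cdot\dot\xi|\le C\vartheta^2,\qquad|\dot\xi+(DB)^T\xi-k\xi|\le C|\vartheta|,\label{eq:transport}\\
\Big|\div\xi+B\cdot\xi+\frac\theta{c_0}p\Big|\le C(|\vartheta|+\ell).\label{eq:law}
\end{gather}
\end{lemma}

\begin{proof}
We use Bogovskii's theorem \cite[Section III.3]{Gal}: on a bounded connected Lipschitz domain $O$, the divergence has a bounded linear right inverse from the mean-zero functions of $H^j_0(O)$ to $H_0^{j+1}(O)^d$.

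Let $O(t)$ be a component of $\Omega\setminus\overline{E(t)}$. Since $\Delta q$ is smooth and vanishes in $E$ and near $\pa\Omega$, it belongs to $H_0^j(O)$ for all $j$. Choose a smooth $\zeta_O(t,x)$ supported in $O\cap\cV'$ with integral one, and solve
\[
\div B_O=\Delta q-\zeta_O\int_O\Delta q,\qquad B_O\in H_0^{j+1}(O)^d,
\]
with $j$ large. To make $B_O$ continuous in $t$, we pull the equation back to $O(0)$ by the Piola transform of a smooth family of diffeomorphisms and use one fixed right inverse. We extend $B_O$ by zero and set $B:=-\na q+\sum_OB_O$.

On $\pa E$ we have $\dot s=V-B\cdot\nu=0$, so $\dot s=ks$ with $k\in C^1$. The bounds \eqref{eq:transport} follow from this and from
\[
\dot\xi+(DB)^T\xi=(1-\vartheta^2)\na\dot s-2\vartheta\dot\vartheta\na s .
\]
On $\pa E$ we also have $\div\xi=-\kappa$ and $B\cdot\xi=-V$. By \eqref{eq:P0}, the Lipschitz function in \eqref{eq:law} equals $\frac\theta{c_0}(\delta-\delta_0)q$ there.
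\end{proof}

\subsection{A tilted double-well potential}
The pressure compresses the aggregates by an amount of order $\eps$, which changes the energy at order $\eps$. To reach the precision $\eps^2$, we move the wells accordingly. For $z\ge0$ let
\[
b_0(z):=\operatorname{sign}(\bar\phi-z)\sqrt{2U(z)},\qquad F(z):=\int_0^zb_0,
\]
and let $U_\lambda(z):=\frac\sigma2z^2-f^*(z-a+\lambda)$. For small $|\lambda|$, the function $U_\lambda$ has a nondegenerate local minimum at a point $\omega(\lambda)\bar\phi$, where $\omega$ is smooth and $\omega(0)=1$. Since $g(\bar\phi-a)=\theta$,
\[
\gamma(\lambda):=-\frac1{c_0}U_\lambda(\omega(\lambda)\bar\phi)=\frac\theta{c_0}\lambda+O(\lambda^2).
\]

\begin{lemma}\label{lem:b}
For small $|\lambda|$ and $z\in[0,2C_\infty]$ there is a $C^1$ function $b(\lambda,z)$ such that
\begin{equation}\label{eq:b}
\tfrac12b^2=U_\lambda(\omega z)+\gamma F(z),\qquad|b-b_0|\le C|\lambda b_0|,\qquad|b_\lambda|\le C|b_0| .
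\end{equation}
In particular $|b|$ is comparable to $z|\bar\phi-z|$. For some small $z_0>0$, the function $b$ is smooth and $\mp b_z\ge c$ for $z\in J_\pm$, where
\[
J_-:=[0,2z_0],\qquad J_+:=[\bar\phi-2z_0,2C_\infty].
\]
\end{lemma}

\begin{proof}
The function $\widetilde U:=U_\lambda(\omega z)+\gamma F(z)$ is $C^1$, and it is smooth outside a small neighborhood of $z=a$. Both $\widetilde U$ and $\widetilde U_z$ vanish at $z=0$ and $z=\bar\phi$. Hence $\widetilde U/U$ has the same regularity as $\widetilde U$, and it equals $1$ when $\lambda=0$. We take $b:=b_0(\widetilde U/U)^{1/2}$. For the last claim, note that $b_0'(0)=\sqrt\sigma$. Also $b_0'<0$ on $[\bar\phi,\infty)$, because the concavity of $g$ gives $U''\ge U''(\bar\phi)>0$ there.
\end{proof}

\subsection{Definition and coercivity}
We now take $\lambda:=\eps p(t,x)$ and regard $\omega$ and $\gamma$ as functions of $(t,x)$. Then $\omega-1$ and its derivatives are $O(\eps)$. We define
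\[
w:=\phi/\omega,\qquad b:=b(\lambda,w),\qquad Y:=\eps\omega\na w-b\xi,\qquad u:=\phi-a+\lambda .
\]
The vector $Y$ measures how far $w$ is from a transition profile in the direction $\xi$. The deviation of $\rho$ from its local equilibrium $g(u)$ is measured by
\begin{gather*}
h:=\rho-g(u),\qquad\Pi:=\rho^m-g(u)^m,\qquad\pi:=\frac{f'(\rho)-u}\eps,\\
Q:=f(\rho)+f^*(u)-\rho u=\int_{g(u)}^\rho(f'(z)-u)\,dz\ge0 .
\end{gather*}
Let $\psi:=\Psi(w)$, where $\Psi$ is smooth and nondecreasing, $\Psi=0$ on $[0,a/8]$ and $\Psi=1$ on $[a/4,\infty)$. Note that $|\Psi'(w)|\le C|b|$. We set $L:=L_1+Q$, where
\begin{equation}\label{eq:L1}
L_1:=\frac12|Y|^2+\frac12(1-|\xi|^2)b^2=\frac{\eps^2\omega^2}2|\na w|^2+\frac{b^2}2-\eps\omega b\,\xi\cdot\na w .
\end{equation}
The \emph{relative energy} is
\begin{equation}\label{eq:E}
\sE:=\sR+\sB+\ell^2,\qquad\sR:=\frac1\eps\int L,\qquad\sB:=\int\vartheta(\chi_E-\psi)=\int|\vartheta|\,|\chi_E-\psi| .
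\end{equation}
It is continuous in time. The relative dissipation $\sD$, and the size $\sZ$ of the errors we can afford, are
\[
\sD:=\eps\int\dot w^2+\delta\int\rho|v-B|^2,\qquad\sZ:=\sqrt{\sE(\sE+\sD)} .
\]
We will use without comment that
\[
|Y|^2+\vartheta^2b^2+Q\le2L,\qquad\eps^2\le\sE\le\sZ,\qquad\eps\sqrt{\sE+\sD}\le\sZ .
\]

\begin{lemma}[coercivity]\label{lem:coer}
We have the pointwise bounds
\begin{equation}\label{eq:point}
\begin{gathered}
\rho+g(u)\le C(Q+\psi),\qquad|\Pi|\le C|h|,\\
h^2\le C(Q+|hb|),\qquad|h|\le C(Q+|hb|+|\Pi|).
\end{gathered}
\end{equation}
If $\sE\le1$, then also
\begin{gather}
\int b^2\le C\eps,\qquad\int b_-^2+(\vartheta^2+\eps^2)b^2\le C\eps\sE,\qquad\int|b|+|h|\le C\sqrt{\sE},\label{eq:coer}\\
\int\vartheta_-(\rho+\psi+|h|)\le C(\sB+\eps\sE).\label{eq:out}
\end{gather}
\end{lemma}

\begin{proof}
All the quantities in \eqref{eq:point} are bounded. Where $w\le a/2$ we have $u\le-a/4$, so $g(u)=0$ and $h=\rho\le CQ$. Where $w\ge(a+\bar\phi)/2$ we have $g(u)\ge c$, so $h^2\le CQ$ and $|h|\le C|\Pi|$. Elsewhere $b\ge c$. This proves \eqref{eq:point}, and \eqref{eq:out} follows.

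Let $\hat b$ be either $b_0$ or $\min\{b_0,0\}$. Then
\[
\eps\hat b(w)\,\xi\cdot\na w=\omega^{-1}\hat b(w)\big(b|\xi|^2+Y\cdot\xi\big)\ge c\,\hat b(w)^2-CL .
\]
An integration by parts gives
\[
c\int\hat b(w)^2\le C\eps\sR+C\eps\int\Big|\int_0^w\hat b\,dz\Big| .
\]
The primitive is bounded in the first case and is $O(\hat b(w)^2)$ in the second. This yields the first two bounds in \eqref{eq:coer}. The third follows from the Cauchy-Schwarz inequality, because $\int(\vartheta^2+\eps^2)^{-1}\le C/\eps$ and $h^2\le C(Q+b^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:E}]
By \eqref{eq:b},
\begin{equation}\label{eq:G}
G(\rho,\phi)=Q+\tfrac12b^2-\gamma F(w)+\lambda\rho .
\end{equation}
Using \eqref{eq:L1} and $\eps|\na w|\le C$, we deduce
\[
\sJ_\eps=\sR-\int F(w)\div\xi+\int p\Big(\rho-\frac\theta{c_0}F(w)\Big)+O\Big(\eps+\int|b|\Big).
\]
Since $F(\bar\phi\chi_E)=c_0\chi_E$ and $-\int_E\div\xi=P(E)$, this gives
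\[
|\sJ_\eps-c_0P(E)-\sR|\le C\big(\eps+\|\rho-\theta\chi_E\|_{L^1}+\|\phi-\bar\phi\chi_E\|_{L^1}\big).
\]
As $\sB\le C\|w-\bar\phi\chi_E\|_{L^1}$, the first inequality in (i) follows.

For the second, we split $\Omega$ at $|\vartheta|=\sqrt{\sE}$ and find $\|\psi-\chi_E\|_{L^1}\le C\sqrt{\sE}$. We conclude with \eqref{eq:coer} and the pointwise bound
\[
|\phi-\bar\phi\psi|+|\rho-\theta\psi|\le C(|b|+|h|+\eps).
\]

For (ii), let $\Phi'=b_0(\Phi)$ with $\Phi(0)=\bar\phi/2$, and set, at $t=0$,
\begin{equation}\label{eq:profile}
\phi_\init:=\omega\,\Phi(r\vartheta/\eps),\qquad\rho_\init:=g(\phi_\init-a+\eps p).
\end{equation}
These data satisfy \eqref{eq:data} with $C_\init$ independent of $\eps$ and $\delta$. Moreover $Q=0$, $|Y|\le C(\eps+|\vartheta|)|b|$ and $|b|+|\psi-\chi_E|\le Ce^{-c|\vartheta|/\eps}$. Hence $\sR+\sB\le C\eps^2$.
\end{proof}

\section{The pressure}\label{sec:pressure}

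In Sections \ref{sec:pressure} and \ref{sec:equi} we work at almost every time at which $\sE\le c_1$, where $c_1$ is a small constant.

\subsection{The equations in the new variables}
With $N:=(1-|\xi|^2)b-Y\cdot\xi$, the first variation of $\sR$ with respect to $w$ is
\begin{equation}\label{eq:Adef}
A:=-\div(\omega Y)+\frac1\eps\big(Nb_z-\omega h\big).
\end{equation}

\begin{lemma}\label{lem:A}
We have
\begin{equation}\label{eq:A}
\frac1\eps\int|A+\eps\omega^2\dot w|^2\le C\sE,\qquad\frac1\eps\int A^2+\int\rho|\na\pi|^2\le C(\sE+\sD).
\end{equation}
\end{lemma}

\begin{proof}
We have $N=b-\eps\omega\xi\cdot\na w$ and $\div(\omega^2\na w)=\omega\Delta\phi-\phi\Delta\omega$. Differentiating \eqref{eq:b} gives $bb_z-\omega h=\omega(\sigma\phi-\rho)+\gamma b_0(w)$. The equation for $\phi$ then yields
\[
A=-\eps\omega\pa_t\phi+\eps\phi\Delta\omega+\frac\gamma\eps b_0(w)+b\div(\omega\xi)+\omega b_\lambda\xi\cdot\na\lambda .
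\]
Since $\eps\omega\pa_t\phi=\eps\omega^2\dot w-\omega B\cdot(Y+b\xi)+O(\eps^2)$, we get
\[
A+\eps\omega^2\dot w=\omega B\cdot Y+b\Big(\div\xi+B\cdot\xi+\frac\theta{c_0}p\Big)+O(\eps|b|+\eps^2).
\]
The bounds on $A$ follow from \eqref{eq:law} and \eqref{eq:coer}. Next,
\begin{equation}\label{eq:gradpi}
\na\pi=-\delta(v-B)-\delta(B+\na q)-\frac{c_0}\theta\na\Lambda,\qquad|B+\na q|+|\na\Lambda|\le C\vartheta_-,
\end{equation}
and we conclude with \eqref{eq:out}.
\end{proof}

We regard $L_1$ as a function of $(\lambda,\xi,w,\na w)$. Its derivatives in the last three variables are $-b(Y+b\xi)$, $Nb_z$ and $\eps\omega Y$. Its derivative in $\lambda$ is
\[
\eps\omega'(\lambda)Y\cdot\na w+Nb_\lambda=O(L+|bY|).
\]
Hence, if $\pa$ is one of the derivatives $\pa_t,\pa_{x_i}$,
\begin{equation}\label{eq:dL}
\frac1\eps\pa L_1=\div(\omega Y\pa w)+\Big(A+\frac\omega\eps h\Big)\pa w-\frac b\eps(Y+b\xi)\cdot\pa\xi+O(L+|bY|).
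\end{equation}
For $\pa=\pa_t$ we only use the integral of \eqref{eq:dL} over $\Omega$. It is justified by mollifying $w$ in time, and the divergence drops out because $Y\cdot n=0$ on $\pa\Omega$. We also have
\begin{equation}\label{eq:dPi}
\na\Pi=\eps\rho\na\pi+h\na u,\qquad\pa u=\omega\pa w+O(\eps),\qquad\eps\na u=Y+b\xi+O(\eps^2).
\end{equation}

Combining \eqref{eq:dL} and \eqref{eq:dPi} gives the balance of forces
\begin{equation}\label{eq:stress}
\frac1\eps\pa_i\Pi=\pa_j\sfT_{ij}+\sfF_i,\qquad\sfT_{ij}:=\frac1\eps\big(L_1I_{ij}-(Y+b\xi)_iY_j\big),
\end{equation}
where $I$ is the identity matrix. Since $|\xi\cdot\pa_i\xi|\le C|\vartheta|$,
\[
|\sfT|+|\sfF|\le\rho|\na\pi|+|A||\na w|+\frac C\eps\big(L+|b|\sqrt L\big)+C|h| .
\]
In $\cV$ we have $b^2+\eps^2|\na w|^2\le CL$ and $\int_\cV\rho+|h|\le C\sE$. So \eqref{eq:coer} and \eqref{eq:A} give
\begin{equation}\label{eq:TF}
\int_\Omega|\sfT|+|\sfF|\le C\sqrt{\sE+\sD},\qquad\int_\cV|\sfT|+|\sfF|\le C\sZ .
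\end{equation}

\subsection{The pressure away from the aggregates}
The region $\cV$ may contain small droplets, about which we know little. The next lemma shows that their pressure and their compression are small in a weak norm. Fix a radial function $\varrho\in C_c^\infty(B_r)$ with integral one.

\begin{lemma}\label{lem:vac}
We have $|\varrho*\Pi|\le C\eps\sZ$ on $\cV'$. For every Lipschitz function $\zeta$ supported in $\cV'$,
\begin{equation}\label{eq:vac}
\Big|\int\zeta\,\Pi\Big|+\Big|\int\zeta(\rho-\theta\psi)\Big|\le C\eps\sZ\,\|\zeta\|_{W^{1,\infty}} .
\end{equation}
\end{lemma}

\begin{proof}
\noindent\textbf{Step 1: The pressure.}
Let $\Theta$ be the fundamental solution of the Laplacian minus its convolution with $\varrho$. By Newton's theorem, $\Theta$ is supported in $B_r$. For $x_0\in\cV'$ we have $B_{2r}(x_0)\subset\cV$, so \eqref{eq:stress} gives
\begin{equation}\label{eq:rep}
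\frac1\eps(\Pi-\varrho*\Pi)=\pa_j\big(\pa_i\Theta*(\chi_\cV\sfT_{ij})\big)+\pa_i\Theta*(\chi_\cV\sfF_i)\quad\text{in }B_r(x_0).
\end{equation}
Second derivatives of the Newtonian potential are of weak type $(1,1)$ \cite[Chapter II]{St}, and the other kernels in \eqref{eq:rep} are locally integrable. By \eqref{eq:TF}, we thus have $|\Pi-\varrho*\Pi|\le C\eps\sZ$ on at least three quarters of $B_r(x_0)$.

The set $\cV\cap\{w>a/2\}$ has measure at most $\sE\le c_1$. In the rest of $\cV$ we have $|\Pi|\le CQ$. If $c_1$ is small, Chebyshev's inequality gives $|\Pi|\le C\eps\sE$ on at least half of $B_r(x_0)$.

Therefore $|\varrho*\Pi|\le C\eps\sZ$ at some point of $B_r(x_0)$. By \eqref{eq:stress} and \eqref{eq:TF}, $|\na\varrho*\Pi|\le C\eps\sZ$ in the whole ball, so the bound also holds at $x_0$. Finally, we multiply \eqref{eq:rep} by $\zeta$ and integrate by parts once. Since $\na\Theta\in L^1$, this bounds the first term in \eqref{eq:vac}.

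\smallskip
\noindent\textbf{Step 2: The density.}
Let $\Pi_0:=\rho^m-f^*(\phi-a)$, so that $|\Pi-\Pi_0|\le C\eps\psi$. The functions $\Pi_0$ and $\rho-\sigma\phi$ of $(\rho,\phi)$ vanish at $(\theta,\bar\phi)$. Their differentials there are independent, because $\sigma f''(\theta)\ne1$. Hence there are constants $k_1,k_2$ such that
\begin{equation}\label{eq:lin}
|\rho-\theta\psi-k_1\Pi_0-k_2\psi(\rho-\sigma\phi)|\le CG(\rho,\phi)
\end{equation}
near $(\theta,\bar\phi)$, where $\psi=1$. The inequality also holds near $(0,0)$, where $\psi=0$ and $\rho\le CG$. It holds elsewhere because $G\ge c$.

Since $|F(w)|\le C(b^2+\psi)$, \eqref{eq:G} gives $\int_\cV G\le C\eps\sE$. We also have
\[
\int_\cV\psi^2+\eps|\na w|^2+\eps|\na\phi|^2\le C\sE,\qquad\eps\int_\cV|\pa_t\phi|^2\le C(\sE+\sD).
\]
So the equation for $\phi$ yields
\[
\Big|\int\zeta\psi(\rho-\sigma\phi)\Big|=\eps^2\Big|\int\zeta\psi\,\pa_t\phi+\na(\zeta\psi)\cdot\na\phi\Big|\le C\eps\sZ\|\zeta\|_{W^{1,\infty}} .
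\]
Together with \eqref{eq:lin} and Step 1, this completes the proof.
\end{proof}

\subsection{The pressure in the aggregates and on the interface}
No Poincar\'e or trace inequality is available for the degenerate weight $\rho$. We use instead the fact that $\Pi$ and $h$ have the same sign.

\begin{proposition}[Pressure estimate]\label{prop:pressure}
We have
\[
\|\Pi\|_{W^{1,1}(\Omega)}+\int|h|+\frac1\eps\int|hb|\le C\sZ .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:A} and \eqref{eq:coer}, $\eps\int(\rho|\na\pi|+|h|)\le C\sZ$.

\smallskip
\noindent\textbf{Step 1: Away from the interface.}
On $\{s>r/2\}$ we have $h^2+b^2\le CL$, so \eqref{eq:dPi} gives $\int_{\{s>r/2\}}|\na\Pi|\le C\sZ$. Take a normal segment to $\pa E_i$ with endpoints $x_0,x_1$, where $s(x_0)=-3r$ and $s(x_1)=3r$. Along it, $|\na\varrho*\Pi|\le C\eps\sqrt{\sE+\sD}$ by \eqref{eq:stress} and \eqref{eq:TF}. Lemma \ref{lem:vac} then gives $|\varrho*\Pi(x_1)|\le C\sZ$.

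We apply the Poincar\'e inequality in each of the smooth connected sets $E_i\cap\{s>r/2\}$, and \eqref{eq:out} in $\{s<-r/2\}$. This gives
\begin{equation}\label{eq:far}
\int_{\{|s|>r/2\}}|\Pi|\le C\sZ .
\end{equation}

\smallskip
\noindent\textbf{Step 2: Near the interface.}
Let $X:=e^{K_0s}\xi$, with $K_0$ so large that $\div X\ge c$ on $\{|s|\le r/2\}$. By \eqref{eq:dPi}, $\na|\Pi|=\eps\operatorname{sign}(h)\rho\na\pi+|h|\na u$. Hence
\begin{equation}\label{eq:kato}
\int|\Pi|\div X+\int|h|\,X\cdot\na u\le C\sZ .
\end{equation}
Using the last identity in \eqref{eq:dPi}, and then Young's inequality with $h^2\le C(Q+|hb|)$, we find
\[
\eps|h|\,X\cdot\na u\ge c|hb|-C|h|\big(\sqrt L+b_-+\eps^2\big)\ge\frac c2|hb|-C(L+b_-^2+\eps^4).
\]
With \eqref{eq:coer}, \eqref{eq:far} and \eqref{eq:kato}, this gives $\int|\Pi|+\eps^{-1}\int|hb|\le C\sZ$. The bound on $\int|h|$ follows from \eqref{eq:point}. The bound on $\na\Pi$ follows from \eqref{eq:dPi} and $|hY|\le C(L+|hb|)$.
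\end{proof}

\section{Equipartition of the energy}\label{sec:equi}

Up to $O(L)$, the quantity $bY\cdot\xi$ is the difference between the first two terms on the right of \eqref{eq:L1}. The energy alone bounds its integral by $C\eps\sqrt{\sE}$, which is too large for a Gronwall argument. The dissipation gives a better bound.

\begin{proposition}[Quantitative equipartition]\label{prop:equi}
With $k$ as in Lemma \ref{lem:B},
\[
\frac1\eps\Big|\int k\,b\,Y\cdot\xi\Big|\le C\sZ .
\]
\end{proposition}

We will test \eqref{eq:Adef} with a function $S$ that dilates the transition layer about its actual position. On an exact profile $\Phi(z)$ this function is $z\Phi'(z)$, which is not a Lipschitz function of $\Phi$ at the wells. Near the wells we therefore define $S$ by a differential equation along the normals. In this section all integrals are over the tube $\{|s|<r\}$.

\begin{lemma}\label{lem:S}
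There is a Lipschitz function $S$ on $\{|s|<r\}$ such that
\begin{gather}
\int(\vartheta^2+\eps^2)S^2\le C\eps\sE,\label{eq:Sa}\\
\int\big|\eps\omega\na S-(b_zS+b)\na s\big|^2\le C\eps\sE,\label{eq:Sb}\\
\int|\xi|\,|hS|\le C\eps\sZ .\label{eq:Sc}
\end{gather}
\end{lemma}

\begin{proof}
Take a smooth partition of unity $\eta_-+\eta_0+\eta_+=1$ on $[0,\infty)$ with
\[
\supp\eta_-\subset[0,z_0],\qquad\supp\eta_0\Subset(0,\bar\phi),\qquad\supp\eta_+\subset[\bar\phi-z_0,\infty).
\]
We set $S:=S_-+S_0+S_+$. Each $S_j$ will satisfy the three bounds, with the term $b$ in \eqref{eq:Sb} replaced by $\eta_j(w)b$.

\smallskip
\noindent\textbf{Step 1: The core.}
Let
\[
S_0:=b(\lambda,w)\int_0^w\frac{\eta_0(z)}{b(\lambda,z)}\,dz .
\]
This is a $C^1$ function of $(\lambda,w)$ with $|S_0|\le C|b|$ and $b\,\pa_wS_0=b_zS_0+\eta_0b$. Thus
\[
\eps\omega\na S_0=(b_zS_0+\eta_0b)\na s+O(|Y|+\vartheta^2|b|+\eps^2).
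\]
The three bounds follow from \eqref{eq:coer} and Proposition \ref{prop:pressure}.

\smallskip
\noindent\textbf{Step 2: The tails.}
We use normal coordinates $(x',s)\in\pa E\times(-r,r)$, whose Jacobian is bounded above and below. Let $\mu_\pm$ be the value of $b_z(\lambda,\cdot)$ at the point of $J_\pm$ closest to $w$. It is a Lipschitz function of $(\lambda,w)$, and $\mp\mu_\pm\ge c$. For each $x'$ we solve
\begin{equation}\label{eq:ode}
\eps\omega\,\pa_sS_\pm=\mu_\pm S_\pm+\eta_\pm(w)b,\qquad S_\pm(x',\mp r)=0 .
\end{equation}
Each equation is integrated in its stable direction, so
\[
|S_\pm(x',s)|\le\frac C\eps\int_{-r}^re^{-c|s-s'|/\eps}\,|b(x',s')|\,ds' .
\]
Hence $|S_\pm|\le C$. Since $|s|\le|s'|+|s-s'|$, Young's convolution inequality and \eqref{eq:coer} give \eqref{eq:Sa}.

The derivative $\na_{x'}S_\pm$ solves the same linear equation, with zero initial value and a source of size $O(|\na_{x'}w|+\eps)$. Because $\xi$ is normal, $\eps|\na_{x'}w|\le C|Y|$. Young's inequality now gives $\eps^2\int|\na_{x'}S_\pm|^2\le C\eps\sE$, which is the tangential part of \eqref{eq:Sb}.

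\smallskip
\noindent\textbf{Step 3: The normal part of \eqref{eq:Sb}.}
This part equals $(\mu_\pm-b_z)S_\pm$, and it vanishes where $w\in J_\pm$. Let $\tilde\eta$ be a smooth monotone function, equal to $1$ on $[0,2C_\infty]\setminus J_\pm$ and to $0$ on $\supp\eta_\pm$. Then $\pm\tilde\eta'\le0$, and \eqref{eq:ode} gives
\[
\pm\pa_s\big(\tilde\eta(w)S_\pm^2\big)\le C|\tilde\eta'(w)|(\pa_sw)_--\frac c\eps\tilde\eta(w)S_\pm^2 .
\]
The integral of the left-hand side over $(-r,r)$ is nonnegative, by the initial condition. Where $\tilde\eta'(w)\ne0$ we have $b\ge c$. If moreover $\pa_sw<0$, the last term of \eqref{eq:L1} is nonnegative, so $L_1\ge\eps\omega b|\na w|\ge c\eps|\pa_sw|$. Therefore $\int\tilde\eta(w)S_\pm^2\le C\int L\le C\eps\sE$, as required.

\smallskip
\noindent\textbf{Step 4: Proof of \eqref{eq:Sc}.}
By \eqref{eq:ode}, $c|S_\pm|\le C|b|\mp\eps\pa_s|S_\pm|$. We multiply by $|\xi||\Pi|$ and integrate by parts in $s$:
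\[
\int|\xi|\,|\Pi S_\pm|\le C\int|hb|+C\eps\|\Pi\|_{W^{1,1}}\le C\eps\sZ .
\]
We conclude with the last inequality in \eqref{eq:point}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equi}]
We multiply \eqref{eq:Adef} by $k|\xi|S=k(1-\vartheta^2)S$ and integrate by parts:
\begin{multline*}
\frac1\eps\Big|\int k|\xi|\,Y\cdot(\eps\omega\na S-b_zS\na s)\Big|\\
\le C\int(|A|+|Y|)|S|+\frac C\eps\int\vartheta^2(|Y|+|b|)|S|+\frac C\eps\int|\xi||hS| .
\end{multline*}
The right-hand side is at most $C\sZ$ by \eqref{eq:A}, \eqref{eq:Sa} and \eqref{eq:Sc}. By \eqref{eq:Sb}, the integral on the left equals $\int kbY\cdot\xi+O(\eps\sE)$.
\end{proof}

\section{The mass of each component}\label{sec:mass}

In this section we assume \ref{B}, so that $\ell=\eps+\delta$. The mass of the $i$-th aggregate is $M_i(t):=\int\zeta_i\rho$. Fix $T_0>0$ such that $|s(t,x)-s(t',x)|\le r$ whenever $|t-t'|\le T_0$.

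\begin{proposition}[No exchange of mass]\label{prop:mass}
For every $K\ge1$ there is $c_K\in(0,c_1]$ with the following property. Suppose that $t_1-t_0\le T_0$ and that $\sE\le\sN$ on $[t_0,t_1]$, for a number $\sN\le c_K\ell^{d-2}$. Then
\[
|M_i(t_1)-M_i(t_0)|\le C\sE(t_0)+C\big(\eps+K^2(t_1-t_0)\big)\sN+\frac CK\int_{t_0}^{t_1}\sD\,dt,
\]
where $C$ does not depend on $K$.
\end{proposition}

\begin{proof}
We count only the organisms at low pressure, which cannot enter the set $\{\phi\le a/2\}$. We then surround $E_i$ by surfaces that lie, entirely or mostly, in this set. The surfaces must be changed often, and Lemma \ref{lem:vac} bounds the cost of doing so.

\smallskip
\noindent\textbf{Step 1: The mass at low pressure.}
Let $\eta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-3a/4]$ and to $0$ on $[-a/2,\infty)$. Set
\[
H(\rho,\phi):=\int_0^\rho\eta\big(f'(z)-\phi\big)\,dz .
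\]
This function is concave in $\rho$, and $H_\rho=0$ where $\phi\le a/2$. Both $\rho-H$ and $|H_\phi|$ are bounded by a multiple of the length of $\{z\in(0,\rho):f'(z)-\phi>-3a/4\}$. On this set $f'(z)-u\ge a/8$. The integral formula for $Q$ therefore gives
\begin{equation}\label{eq:H}
|\rho-H|+|H_\phi|\le CQ,\qquad\int|H_\phi\pa_t\phi|\le C\int Q\big(|\dot w|+\eps^{-1}\big)\le C\sZ .
\end{equation}
Moreover $e:=\rho v\cdot\na H_\rho=-\eps\delta\,\eta'(f'(\rho)-\phi)\rho|v|^2$ is nonnegative. Lemma \ref{lem:chain} with $\zeta=1$, the conservation of $\int\rho$, and \eqref{eq:H} yield
\begin{equation}\label{eq:e}
\int_{t_0}^{t_1}\!\!\int e\le C\eps\sN+C\int_{t_0}^{t_1}\sZ\,dt .
\end{equation}

\smallskip
\noindent\textbf{Step 2: Choice of the surfaces.}
Let $y(x):=\dist(x,E_i(t_0))$, $\Sigma_z:=\{y=z\}$ and $\cS:=\{4r\le y\le5r\}$. The $\Sigma_z$ with $4r\le z\le5r$ are uniformly smooth compact hypersurfaces. For $t\in[t_0,t_1]$ we have $\cS\subset\cV'(t)$, so
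\begin{equation}\label{eq:shell}
\int_\cS\psi+|\na\psi|\le C\sN,\qquad\int_\cS|\pa_t\psi|\le C\int_\cS|b|\big(|\dot w|+|\na w|\big)\le C\sZ .
\end{equation}
We introduce a new clock and the associated partition of unity in time:
\[
\tau(t):=\frac1{K\ell\sN}\int_{t_0}^t\sZ\,dt',\qquad\varpi_j(t):=(1-|\tau(t)-j|)_+,\quad j=0,1,\dots
\]
Finitely many of the intervals $I_j:=\{t\in[t_0,t_1]:\varpi_j(t)>0\}$ are nonempty. We pick a time $t_j'$ in each of them, and note that $\int_{I_j}\sZ\,dt\le2K\ell\sN$. By \eqref{eq:shell}, the coarea formula and Chebyshev's inequality, there is a set $Z_j\subset(4r,5r)$ with $|Z_j|\ge r/2$ such that for all $z\in Z_j$,
\[
\|\psi(t'_j)\|_{W^{1,1}(\Sigma_z)}\le C\sN,\qquad\int_{\Sigma_z}\sup_{t\in I_j}|\psi(t)-\psi(t_j')|\,d\mathcal H^{d-1}\le CK\ell\sN .
\]

If $d=2$, the first bound gives $\psi(t'_j)\le C\sN<1/2$ on $\Sigma_z$. If $d=3$, the embedding $W^{1,1}(\Sigma_z)\subset L^2(\Sigma_z)$ shows that $\Sigma_z\cap\{\psi(t'_j)\ge1/2\}$ has area at most $C\sN^2\le C\ell\sN$. In both cases,
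\begin{equation}\label{eq:section}
\mathcal H^{d-1}\big(\Sigma_z\cap\{\psi(t)=1\}\big)\le CK\ell\sN\qquad\forall t\in I_j,\ z\in Z_j .
\end{equation}
We now define
\[
\zeta(t,x):=\sum_j\varpi_j(t)\,\frac{|Z_j\cap(y(x),\infty)|}{|Z_j|}\in[0,1].
\]
This function equals $1$ for $y\le4r$ and $0$ for $y\ge5r$. It satisfies
\begin{equation}\label{eq:zeta}
|\na\zeta|\le C\sum_j\varpi_j\,\chi_{Z_j}(y),\qquad\|\pa_t\zeta\|_{W^{1,\infty}(\Omega)}\le\frac{C\sZ}{K\ell\sN},\qquad\supp\pa_t\zeta\subset\cS .
\end{equation}

\smallskip
\noindent\textbf{Step 3: The flux through the surfaces.}
We claim that
\begin{equation}\label{eq:flux}
\Big|\int H_\rho\,\rho v\cdot\na\zeta\Big|\le C\sqrt{K\sN(\sE+\sD)} .
\end{equation}
At a point where $H_\rho\ne0$ we have $\phi>a/2$. By Proposition \ref{prop:bounds}, $\psi=1$ in a ball of radius $c\eps$ around that point.

If $\delta\le\eps$, the right-hand side of \eqref{eq:section} is at most $CKc_K\eps^{d-1}$. For $c_K$ small, no such point can then lie on $\Sigma_z$ for $t\in I_j$ and $z\in Z_j$. So the integral in \eqref{eq:flux} vanishes, however small $\delta$ is.

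If $\delta\ge\eps$, then $\ell\le2\delta$. By \eqref{eq:section} and \eqref{eq:zeta}, the integrand vanishes outside a subset of $\cS$ of measure at most $CK\delta\sN$. Since $\delta\int_\cS\rho|v|^2\le C(\sE+\sD)$, the Cauchy-Schwarz inequality gives \eqref{eq:flux}.

\smallskip
\noindent\textbf{Step 4: Conclusion.}
Let $\widehat M:=\int\zeta H-\theta\int_\cS\zeta\psi$. Lemma \ref{lem:chain}, applied to each term of the sum defining $\zeta$, gives
\[
\frac{d\widehat M}{dt}=\int H_\rho\,\rho v\cdot\na\zeta+\int\zeta(e+H_\phi\pa_t\phi)-\theta\int_\cS\zeta\,\pa_t\psi+\int(H-\theta\psi)\pa_t\zeta .
\]
By \eqref{eq:vac}, \eqref{eq:H} and \eqref{eq:zeta}, the last term is bounded in absolute value by
\[
\frac{C\eps\sZ^2}{K\ell\sN}\le\frac CK(\sE+\sD).
\]
The other terms are controlled by \eqref{eq:H}, \eqref{eq:e}, \eqref{eq:shell} and \eqref{eq:flux}. Since $\zeta=\zeta_i$ outside $\cV$, \eqref{eq:out} and \eqref{eq:H} give $|\widehat M-M_i|\le C(\sB+\eps\sN)$. Finally, by \eqref{eq:transport},
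\begin{equation}\label{eq:dB}
\frac{d\sB}{dt}=\int(\dot\vartheta+\vartheta\div B)(\chi_E-\psi)-\int\vartheta\,\Psi'(w)\dot w\le C\sZ .
\end{equation}
Hence $\sB(t_1)\le\sE(t_0)+C\int_{t_0}^{t_1}\sZ\,dt$. The proposition now follows from
\[
\sZ\le\sqrt{K\sN(\sE+\sD)}\le K^2\sN+\frac1K(\sE+\sD).\qedhere
\]
\end{proof}

\section{Convergence to the limiting flow (Proof of Theorem \ref{thm:main})}\label{sec:conv}

\begin{proposition}[Relative energy inequality]\label{prop:rei}
Assume \ref{A} or \ref{B}. The function $\sE$ is absolutely continuous, and at almost every time at which $\sE\le c_1$,
\[
\frac{d\sE}{dt}+\frac14\sD\le C\sE-\frac{c_0}\theta\int\rho v\cdot\na\Lambda .
\]
\end{proposition}

\begin{proof}
We integrate \eqref{eq:dL} with $\pa=\pa_t$, and add the integrals of \eqref{eq:dL} with $\pa=\pa_i$ multiplied by $B_i$. Since $\int|bY|\le C\eps\sqrt{\sE}\le C\sE$, integrating by parts gives
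\begin{multline*}
\frac d{dt}\frac1\eps\int L_1=\int\Big(A+\frac\omega\eps h\Big)\dot w+\frac1\eps\int\Big[L_1\div B-Y\cdot(DB)^TY\Big]\\
-\frac1\eps\int\Big[bY\cdot\big(\dot\xi+(DB)^T\xi\big)+b^2\xi\cdot\dot\xi\Big]+O(\sE).
\end{multline*}
The second term is $O(\sE)$. By \eqref{eq:transport}, the third equals $-\eps^{-1}\int kbY\cdot\xi+O(\sE)$, which is $O(\sZ)$ by Proposition \ref{prop:equi}.

Next, Lemma \ref{lem:chain} and \eqref{eq:dPi} give
\begin{align*}
\frac d{dt}\frac1\eps\int Q&=\int\rho v\cdot\na\pi-\frac1\eps\int h\,\pa_tu\\
&=\int\rho(v-B)\cdot\na\pi-\frac1\eps\int h\dot u-\frac1\eps\int\Pi\div B .
\end{align*}
The last term is $O(\sZ)$ by Lemma \ref{lem:vac}, because $\div B$ is supported in $\cV'$. We have $\dot u=\omega\dot w+O(\eps)$, and $\int|h|\le C\sZ$ by Proposition \ref{prop:pressure}. When we add the two identities, the terms in $h\dot w$ cancel and we obtain
\[
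\frac{d\sR}{dt}=\int A\dot w+\int\rho(v-B)\cdot\na\pi+O(\sZ).
\]
By \eqref{eq:A}, \eqref{eq:gradpi} and \eqref{eq:out}, the right-hand side equals
\[
-\eps\int\omega^2\dot w^2-\delta\int\rho|v-B|^2-\frac{c_0}\theta\int\rho v\cdot\na\Lambda+O(\sZ).
\]
We add \eqref{eq:dB}, whose proof did not use \ref{B}. The result follows from $\omega^2\ge1/2$ and Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (ii) and (iii) follow from (i) and Proposition \ref{prop:E}, so we prove (i).

In case \ref{A} we have $\na\Lambda=0$. Then $\sE(t)\le e^{Ct}\sE(0)$ as long as $\sE\le c_1$, and this covers all of $[0,T]$ if $c_*$ is small.

In case \ref{B}, $\pa_t\zeta_i$ vanishes outside $\cV$, so
\[
\int\rho v\cdot\na\Lambda=\sum_i\Lambda_i\Big(\frac{dM_i}{dt}-\int\rho\,\pa_t\zeta_i\Big)=\sum_i\Lambda_i\frac{dM_i}{dt}+O(\sE).
\]
Suppose that $\sE\le\sN\le c_K\ell^{d-2}$ on an interval $[t_0,t]$ of length at most $T_0$. We integrate Proposition \ref{prop:rei} and integrate by parts in time:
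\[
\sE(t)+\frac14\int_{t_0}^t\sD\le\sE(t_0)+C(t-t_0)\sN+C\sum_i\sup_{t'\in[t_0,t]}|M_i(t')-M_i(t_0)| .
\]
We apply Proposition \ref{prop:mass} on each $[t_0,t']$, and fix $K$ so large that the dissipation is absorbed by the left-hand side. This gives, for a constant $C_1\ge1$,
\[
\sE(t)\le C_1\sE(t_0)+C_1(\eps+t-t_0)\sN .
\]

Take $\sN:=4C_1\sE(t_0)$ and $T_1:=\min\{T_0,1/(8C_1)\}$, and assume $\eps\le1/(8C_1)$. For $t\le t_0+T_1$, the right-hand side is then at most $\sN/2$. By continuity, $\sE\le4C_1\sE(t_0)$ on $[t_0,t_0+T_1]\cap[0,T]$, provided that $4C_1\sE(t_0)\le c_K\ell^{d-2}$. If $c_*\le(4C_1)^{-\lceil T/T_1\rceil}c_K$, we can repeat this argument $\lceil T/T_1\rceil$ times, which proves (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:balls}]
The constant family $E(t)=E$ solves \eqref{eq:P0} for every $\delta_0\ge0$, with $q$ constant on each ball. For $d\le3$ we apply Theorem \ref{thm:main}-(iii) with $\delta_0=0$.

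For $d\ge4$ we take the data \eqref{eq:profile} built with $q=0$ and $\Lambda=\sum_i\Lambda_i\zeta_i$. They do not depend on $\delta$, and they satisfy $\err(0)\to0$. We apply Theorem \ref{thm:main}-(ii) in case \ref{A} with $\delta=\delta_0=1/j$, and pass to a diagonal sequence.

Finally, \eqref{eq:global} with $V=0$ would force the two spheres to have the same curvature.
\end{proof}

\end{document}
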